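\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{rema}{Remark}
\newtheorem{ex}{Example}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Uncomputability of Zero-Error Capacity\\ and Bounded Estimation for\\ Finite-State Additive Noise Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article asks whether the zero-error capacity $C_0$ of a channel with finitely many states can be computed from a description of the channel. The answer is negative for one of the simplest models with memory: binary channels whose additive noise is generated by a strongly connected finite-state machine with a known initial state. No algorithm approximates $C_0$ of these channels to a prescribed accuracy. If the symbols are binary vectors, no algorithm approximates it to within any fixed number of bits. The ordinary capacity of the same channels has a closed form.

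As a consequence, it is undecidable whether a scalar unstable linear system can be estimated with bounded error over such a channel. This remains so when $C_0$ is promised to differ from the topological entropy of the system by any fixed margin. The proof starts from the undecidability theorem for subgroup tests of Bowen, Chapman, Lubotzky and Vidick. It adds a rigidity theorem for maps that preserve Hamming distances modulo a prime, and a converse based on matrix rank that applies to arbitrary zero-error codes.
\end{abstract}

\section{Introduction}

Shannon defined the {\em zero-error capacity} $C_0$ in 1956 \cite{shannon1956zero}, and no general way of evaluating it has been found since. For a memoryless channel it is the logarithm of the Shannon capacity of a graph. Every code gives a lower bound, and strong upper bounds are known \cite{lovasz1979,haemers1979,korner1998zero}. However, the best rate can jump at a late blocklength \cite{alon2006}, and to our knowledge it is still open whether any algorithm approximates the capacity of a graph. For channels with memory, exact values are known in special cases, e.g., \cite{ahlswede1998,cohen2016}.

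The question also matters in control. An unstable linear system can be estimated with bounded error over a channel without feedback when $C_0$ exceeds its topological entropy $h_{lin}$, and it cannot when $C_0<h_{lin}$. This was proved for memoryless channels in \cite{matveev2007shannon,nair2013nonstochastic} and for finite-state channels in \cite{saberi2020bounded}. To apply the criterion, one must be able to evaluate $C_0$.

Saberi, Farokhi and Nair singled out a class in which this looks feasible. In a {\em finite-state additive noise channel} (FSANC), the noise is the label sequence of a walk on a finite graph, and the input has no influence on the walk. With alphabet size $q$ and noise entropy rate $\mathcal{H}_{ch}$, the ordinary capacity is $\log q-\mathcal{H}_{ch}$ \cite{alajaji1995feedback}. For an unknown initial state, they showed that the zero-error {\em feedback} capacity, when positive, is $\log q-h_{ch}$, where $h_{ch}$ is the topological entropy of the noise \cite{saberi2022zero}. This yields an explicit condition for stabilization. Without feedback they obtained the bounds \cite{saberi2020bounded}
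\begin{align*}
\log q-2h_{ch}\le C_0\le \log q-h_{ch},
\end{align*}
which leave a gap between the necessary and the sufficient condition for estimation. It is natural to look for a formula, or at least an algorithm, that determines $C_0$ from the noise graph.

Several negative results on computing capacities are known. Elkouss and P\'erez-Garc\'ia proved that the ordinary capacity of finite-state channels with a known initial state is uncomputable \cite{elkouss2018}. Their channels run a probabilistic automaton driven by the input, which additive noise cannot do. An undecidability result for ordinary feedback capacity is reported in \cite{majumdar2026}. Boche and Deppe showed that $C_0$ is not computable from real-valued transition probabilities \cite{boche2020}. There the support of the channel is not given, and the case in which it is given is left open. A one-shot entanglement-assisted zero-error capacity of classical-quantum channels is shown to be uncomputable in \cite{bhattacharyya2026}. We know of no earlier proof that $C_0$ is uncomputable for classical channels given by finite combinatorial data.

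\subsection{Our contribution}
We prove that $C_0$ is uncomputable for FSANCs with a known initial state (Theorem~\ref{thm:main}). From a Turing machine $M$ and an integer $K$, we construct a channel and an integer $R$ with
\begin{align*}
C_0&\ge R+K &&\text{if $M$ halts},\\
C_0&\le R-K &&\text{otherwise}.
\end{align*}
Sending the symbols bit by bit gives uncomputability for $q=2$. It follows that no effective sequence of converse bounds converges to $C_0$ for all these channels (Corollary~\ref{cor:bounds}). It also follows that bounded estimation of a scalar plant is undecidable, even far from the boundary $C_0=h_{lin}$ (Theorem~\ref{thm:est}).

The proof passes through a problem of extremal combinatorics: how large can a set of words be if the letter counts of every pairwise difference satisfy given congruences modulo a prime? We show that the exponential rate in this problem is uncomputable (Theorem~\ref{thm:rate}). The main step is that suitable congruences force one part of each word to be almost a fixed permutation of another part (Lemma~\ref{lem:rigid}). Hence a large set of words encodes a group action on the coordinates. The theorem behind the refutation of the Aldous--Lyons conjecture \cite{bclv1,bcv2} then applies. That theorem is the only deep result we use without proof.

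We next realize this rate as a capacity (Theorem~\ref{thm:channel}). The difficulty is that confusability in an additive channel depends only on the difference of two inputs. An end-of-block symbol shared by all codewords is therefore invisible, and a code may have different pairs of codewords tested at different times. A rank argument shows that this freedom gains only a lower-order term.

The assumption on the initial state is essential to our proof. For the vector channels it is enough that the decoder alone knows this state. If neither end knows it, as in \cite{saberi2022zero}, our channels have zero capacity. We do not settle computability in that model or for memoryless channels.

\subsection{Paper organization}
Section~\ref{sec:model} gives the definitions and the cited results. Section~\ref{sec:results} contains the uncomputability theorems, and Section~\ref{sec:est} applies them to state estimation. Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

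\subsection{Notation}
Logarithms are binary. The binary entropy function is $H(\cdot)$, and we use the bound $H(x)\le2\sqrt{x}$. We write $[n]=\{1,\dots,n\}$ and $x_{1:n}=(x_1,\dots,x_n)$. Addition in a vector space over $\F_2$ is $\oplus$, so $x\oplus x'$ is also the difference of $x$ and $x'$. For $z\in\F_2^n$, the $t$-th bit is $z(t)$ and the Hamming weight is $|z|$. If $\pi$ is a permutation of $[n]$, then $z\circ\pi$ has $t$-th bit $z(\pi t)$. Constants implied by $O(\cdot)$ are absolute.

\section{FSANC Model and Congruence Systems}\label{sec:model}

\subsection{Channels and codes}
\begin{defi}[FSANC]\label{def:fsanc}
Let $\mathcal{X}=\F_2^\ell$ and $q=2^\ell$. A {\em noise machine} is a finite, strongly connected directed graph with edge labels in $\mathcal{X}$ and a distinguished vertex $s_1$. Its vertices are called states, and the edges leaving any one state have distinct labels. Let $\mathcal{Z}(s,n)$ be the set of label sequences of the walks of length $n$ from $s$. The associated FSANC maps the input $x_{1:n}$ to $x_{1:n}\oplus z_{1:n}$, where $z_{1:n}$ is an arbitrary element of $\mathcal{Z}(s_1,n)$. It is {\em binary} if $\ell=1$.
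\end{defi}

For $\ell=1$ this is the channel of \cite{saberi2022zero} with $q=2$ and a specified initial state.\footnote{We allow parallel edges. They can be removed, without changing the noise sequences, by storing the most recent label in the state.} A decoder that knows $s_1$ and recovers the input also recovers the noise, and hence the current state. Thus the state has to be supplied only once.

\begin{defi}[Zero-error capacity]
A set $\mathcal{C}\subseteq\mathcal{X}^n$ is a {\em zero-error code} if
\begin{align*}
x\oplus x'\notin\mathcal{Z}(s_1,n)\oplus\mathcal{Z}(s_1,n)
\end{align*}
for all distinct $x,x'\in\mathcal{C}$. The zero-error capacity $C_0$ is the supremum of $\frac1n\log|\mathcal{C}|$ over all $n$ and all such codes.
\end{defi}

For the channels constructed below, this supremum is also the limit of the best rate as $n\to\infty$.

\subsection{Congruence systems}
\begin{defi}[Congruence system]\label{def:cs}
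A {\em congruence system} $\mathscr{K}$ consists of a finite $\F_2$-vector space $E$, a subset $\mathcal{L}\subseteq E$ containing $0$, a prime $p$, and a map $g=(g_1,\dots,g_k):E\to\F_p^k$ with $g(0)=0$. A word $d\in E^n$ is {\em balanced} if
\begin{align*}
d\in\mathcal{L}^n\quad\text{and}\quad\sum_{t=1}^n g(d_t)=0.
\end{align*}
A set $\mathcal{A}\subseteq E^n$ is a {\em $\mathscr{K}$-family} if $x\oplus x'$ is balanced for all $x,x'\in\mathcal{A}$. The {\em rate} $\gamma(\mathscr{K})$ is the supremum of $\frac1n\log|\mathcal{A}|$ over all $n$ and all $\mathscr{K}$-families.
\end{defi}

Translates and Cartesian products of $\mathscr{K}$-families are again $\mathscr{K}$-families. Neither the families nor $g$ are assumed to be linear.

\begin{ex}
Take $E=\mathcal{L}=\F_2$, $k=1$ and $g(1)=1$. The families are the binary codes whose distances are all divisible by $p$. They are relatives of the Eventown families of \cite{berlekamp1969,frankl1983}.
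\end{ex}

A binary code of length $n$ with at most $s$ distinct nonzero distances has at most $\sum_{i\le s}\binom ni$ words \cite{delsarte1973}. Taking $s=\lfloor n/p\rfloor$ gives the following bound.

\begin{lem}[\cite{delsarte1973}]\label{lem:del}
A subset of $\F_2^n$ in which all Hamming distances are divisible by $p$ has at most $2^{H(1/p)n}$ elements.
\end{lem}

\subsection{Subgroup tests}
A {\em test} consists of a finite set $\Sigma$, a finite subset $\mathcal{W}$ of the free group $\Gamma$ on $\Sigma$, and a collection $\mathscr{D}$ of subsets of $\mathcal{W}$. Assigning a permutation of $[n]$ to each $\sigma\in\Sigma$ defines a left action of $\Gamma$ on $[n]$. A point $t\in[n]$ {\em passes} if
\begin{align*}
\{w\in\mathcal{W}: wt=t\}\in\mathscr{D}.
\end{align*}

\begin{thm}[\cite{bclv1,bcv2}]\label{thm:al}
There is an algorithm that maps a Turing machine $M$ to a test and a rational $\beta\in(0,1]$ with the following properties. If $M$ halts, then there is an action on some $[n]$ in which every point passes. Otherwise, in every action on every $[n]$, at least $\beta n$ points fail.
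\end{thm}

This is the combination of Theorems 7.3 and 7.4 of \cite{bclv1}. The second of these is proved in \cite{bcv2} by strengthening $\mathsf{MIP}^*=\mathsf{RE}$ \cite{mipre}. The tests in \cite{bclv1} choose one of finitely many pairs $(\mathcal{W}_i,\mathscr{D}_i)$ at random. To obtain the form above, take $\mathcal{W}=\bigcup_i\mathcal{W}_i$ and require a point to pass every pair that has positive probability.

\section{Zero-Error Capacity Results}\label{sec:results}
We first treat congruence systems, then convert them into channels, and finally combine the two steps.

\subsection{The rate of a congruence system}
If $a'=a\circ\pi$ and $b'=b\circ\pi$, then
\begin{align}
|a|\equiv|a'|,\quad |b|\equiv|b'|,\quad |a\oplus b|\equiv|a'\oplus b'| \label{cong}
\end{align}
modulo any $p$. The next lemma is an approximate converse.

\begin{lem}[Rigidity]\label{lem:rigid}
There is an absolute integer constant $\kappa\ge1$ with the following property. Let $0<\delta\le1$, let $n\ge2/\delta$, and let $p$ be an odd prime with $H(1/p)\le\delta$. Let $\mathcal{Q}$ be a set of at least $2^{(2-\delta)n}$ quadruples $(a,b,a',b')\in(\F_2^n)^4$. Suppose that the difference of any two members of $\mathcal{Q}$ satisfies \eqref{cong} modulo $p$. Then there are a permutation $\pi$ of $[n]$ and a subset of $\mathcal{Q}$ of size at least $2^{(2-\kappa\delta^{1/4})n}$ on which both
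\begin{align*}
a'\oplus(a\circ\pi)\quad\text{and}\quad b'\oplus(b\circ\pi)
\end{align*}
are constant.
\end{lem}
\begin{proof}
See Appendix~\ref{app:rigid}.
\end{proof}

\begin{rema}
The exact prototype is MacWilliams' theorem that a weight-preserving linear map between binary codes permutes coordinates \cite{macwilliams1962}. Aaronson and Nguyen proved an approximate statement for distance-preserving maps on sets of inverse polynomial density \cite{aaronson2014}. For capacity we need exponentially small density, and a finite-state machine can compare distances only modulo a fixed integer.
\end{rema}

\begin{thm}\label{thm:rate}
There is an algorithm that maps a Turing machine $M$ to a congruence system $\mathscr{K}$ and a rational $\epsilon\in(0,1]$ such that $\gamma(\mathscr{K})\ge2$ if $M$ halts, and $\gamma(\mathscr{K})\le2-\epsilon$ otherwise.
\end{thm}
\begin{proof}
See Appendix~\ref{app:rate}.
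\end{proof}

\subsection{From congruence systems to FSANCs}
Fix a congruence system $\mathscr{K}$ and an integer $m\ge1$. The channel alphabet will be
\begin{align}
\mathcal{X}=E^m\times E^{m^2}\times F, \label{alph}
\end{align}
where $F$ is a nonzero finite $\F_2$-vector space. We call the three parts of a symbol its {\em data}, {\em marker} and {\em flag}. The marker and the flag together form the {\em tag}. The data of $t$ consecutive symbols are read as one word in $E^{mt}$.

\begin{defi}[Separating word]\label{def:sep}
A word $e\in\mathcal{X}^n$ is {\em separating} if it has a nonzero tag and, with $\tau$ the first time at which this occurs,
\begin{itemize}
\item the flag of $e_\tau$ is zero, and
\item the data of $e_{1:\tau}$ form a nonzero balanced word.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:machine}
From $\mathscr{K}$ and $m$ one can compute $F$ and an aperiodic noise machine on the alphabet \eqref{alph} such that, for all $n$,
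\begin{enumerate}
\item every word that is not separating belongs to $\mathcal{Z}(s_1,n)\oplus\mathcal{Z}(s_1,n)$;
\item for every state $s$, no separating word belongs to $\mathcal{Z}(s,n)\oplus\mathcal{Z}(s,n)$.
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix~\ref{app:machine}.
\end{proof}

Thus the zero-error codes of this channel are the sets whose nonzero differences are all separating. A separating word remains separating if zeros are put before it or arbitrary symbols after it. Hence a concatenation of zero-error codes is a zero-error code. By Fekete's lemma, $C_0$ is the limit of the best rate.

\begin{thm}\label{thm:channel}
With $\gamma=\gamma(\mathscr{K})$, the channel of Proposition~\ref{prop:machine} satisfies
\begin{align}
(m-1)\gamma\le C_0\le m\gamma+\log\big(2+2mk|E|\big). \label{sandwich}
\end{align}
\end{thm}
\begin{proof}
The converse is in Appendix~\ref{app:conv}. For achievability, let $\mathcal{A}\subseteq E^n$ be a $\mathscr{K}$-family. Encode $x\in\mathcal{A}^{m^2}\subseteq E^{m^2n}$ in two phases, with all flags zero. First send $x$ as the data of $mn$ symbols whose markers are zero. Then send $x$ as the markers of $n$ symbols whose data are zero.

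The tags of two distinct codewords first differ in the second phase. Their data difference up to that time is nonzero and balanced. The code is therefore zero-error, and its rate is $\frac{m^2}{m+1}\cdot\frac1n\log|\mathcal{A}|$. Since $m^2/(m+1)\ge m-1$, the lower bound follows.
\end{proof}

\begin{lem}\label{lem:bin}
Identify the alphabet \eqref{alph} with $\F_2^\ell$ so that the last bit belongs to the flag. Sending each symbol as $\ell$ successive bits gives a binary FSANC whose zero-error capacity is $C_0/\ell$.
\end{lem}
\begin{proof}
The new states are the pairs $(s,z)$, where $z$ is a proper prefix of the label of an edge leaving $s$. An edge appends one bit to $z$. When a label is completed, the machine moves to the endpoint of that edge with the empty prefix. This is a noise machine, and its zero-error codes of length $\ell n$ are those of the original channel at length $n$.

Now consider a difference of length $\ell n+j$, $0<j<\ell$, whose first $n$ symbols are not separating. Complete its last symbol so that the final bit is $1$. The resulting word is not separating, so the given difference is a difference of noise sequences. Hence every zero-error code of length $\ell n+j$ truncates to one of length $\ell n$ of the same size.
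\end{proof}

\subsection{Uncomputability of the zero-error capacity}
\begin{thm}[Uncomputability of $C_0$]\label{thm:main}
There is an algorithm that maps a Turing machine $M$ and an integer $K\ge1$ to an FSANC and an integer $R>K$ such that $C_0\ge R+K$ if $M$ halts, and $C_0\le R-K$ otherwise. Consequently:
\begin{enumerate}
\item for every constant $c$, no algorithm computes $C_0$ of every FSANC to within $c$ bits;
\item no algorithm, given a binary FSANC and a rational $\theta>0$, computes $C_0$ to within $\theta$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $\mathscr{K}$ and $\epsilon$ from Theorem~\ref{thm:rate}, and find $m$ with
\begin{align*}
\epsilon m-\log\big(2+2mk|E|\big)>2K+2.
\end{align*}
Use the channel of Proposition~\ref{prop:machine} and put $R=2m-2-K$, which exceeds $K$. If $M$ halts, \eqref{sandwich} gives $C_0\ge2m-2=R+K$. Otherwise it gives $C_0\le2m-2K-2=R-K$.

An algorithm as in 1) would decide the halting problem on taking $K>c$. By Lemma~\ref{lem:bin}, so would an algorithm as in 2), on taking $K=1$ and $\theta=1/(2\ell)$.
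\end{proof}

\begin{cor}\label{cor:bounds}
No algorithm lists, for every binary FSANC, rational upper bounds on $C_0$ whose infimum is $C_0$. No computable function of the channel and $\theta$ bounds the blocklength needed to reach rate $C_0-\theta$.
\end{cor}
\begin{proof}
Exhaustive search over codes gives lower bounds that increase to $C_0$. Either procedure would tell us when to stop this search, contrary to Theorem~\ref{thm:main}.
\end{proof}

\begin{rema}\mbox{}
\begin{itemize}
\item Give the edges of the noise machine any positive transition probabilities. The noise then has the entropy rate $\mathcal{H}_{ch}$ of a finite Markov chain on the edges, and the ordinary capacity is $\log q-\mathcal{H}_{ch}$. The uncomputability is thus caused by the zero-error requirement alone.
\item By part 2) of Proposition~\ref{prop:machine}, the vector channels have the same zero-error codes if the initial state is arbitrary and is revealed only to the decoder.
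\item If the decoder has no information on the initial state, the states $(0,\bot)$ and $(1,\bot)$ of Appendix~\ref{app:machine} produce every difference. The capacity is then zero, in agreement with the criterion in \cite{saberi2022zero}.
\end{itemize}
\end{rema}

\section{Bounded Estimation over FSANCs}\label{sec:est}
Consider the scalar plant
\begin{align}
X_{t+1}=\lambda X_t+V_t,\qquad |X_1|\le1,\quad|V_t|\le1, \label{plant}
\end{align}
where $\lambda>1$ and $h_{lin}=\log\lambda$. At time $t$ the encoder chooses a channel input as a function of $X_{1:t}$. The estimator forms $\hat X_{t+1}$ from the first $t$ channel outputs. {\em Bounded estimation} is possible if some encoder and estimator keep $|X_t-\hat X_t|$ bounded uniformly over time, plant initial states, disturbances and channel noise. The encoder and the estimator need not be computable.

The criterion of \cite{matveev2007shannon,nair2013nonstochastic,saberi2020bounded} holds for our channels. We include the standard proof, because our convention on the initial state differs from that of \cite{saberi2020bounded}.

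\begin{lem}\label{lem:est}
For the channels of Proposition~\ref{prop:machine} and Lemma~\ref{lem:bin}, bounded estimation of \eqref{plant} is possible if $C_0>h_{lin}$ and impossible if $C_0<h_{lin}$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:est}.
\end{proof}

\begin{thm}[Undecidability of bounded estimation]\label{thm:est}
No algorithm decides, given a binary FSANC and a rational $\lambda>1$, whether bounded estimation of \eqref{plant} is possible. For general FSANCs and any fixed $K$, the problem is undecidable even under the promise $|C_0-h_{lin}|\ge K$.
\end{thm}
\begin{proof}
Use the channel of Theorem~\ref{thm:main} with $\lambda=2^R$. In the binary case, use its bit-by-bit version and a rational $\lambda$ with $|\ell\log\lambda-R|<1$. By Lemma~\ref{lem:est}, bounded estimation is possible exactly when $M$ halts.
\end{proof}

\begin{rema}
The Small-Entropy Theorem of \cite{saberi2022zero} tests stabilizability, away from the boundary, by comparing $h_{lin}+h_{ch}$ with $\log q$. Theorem~\ref{thm:est} shows that for estimation with a known initial channel state, no computable quantity can take the place of $h_{ch}$ in such a test.
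\end{rema}

\section{Conclusion}\label{sec:conc}
The zero-error capacity of binary finite-state additive noise channels with a known initial state is uncomputable, and bounded estimation over them is undecidable. The reason is that nearly optimal codes for our channels must encode finite group actions that nearly pass a subgroup test, and the size of such actions has no computable bound.

Two questions remain. The first is whether the same holds when the decoder does not know the initial state. There, two codewords that are not told apart in one interval get a new chance in the next, so the tree used in our converse is lost. Memoryless channels present the same obstacle. The second is whether a single FSANC can have a zero-error capacity that is an uncomputable real number.

\appendices

\section{Proof of Lemma \ref{lem:rigid} (rigidity)}\label{app:rigid}
Write each member of $\mathcal{Q}$ as a pair $(u,v)$, where $u=(a,a')$ and $v=(b,b')$ lie in $\F_2^{2n}$. Let $\mathcal{U}$ and $\mathcal{V}$ be the sets of values of $u$ and $v$. Put $\eta=\sqrt{\delta}\,n$, so that $\delta n\le\eta$. We shall find a subspace of $\F_p^{2n}$ that is nearly invariant under many sign changes, and recover $\pi$ from these sign changes.

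\subsubsection{Popular values}
By \eqref{cong} and Lemma~\ref{lem:del}, at most $2^{\delta n}$ elements of $\mathcal{U}$ share a given first half, and at most $2^{\delta n}$ share a given second half. The same holds for $\mathcal{V}$. In particular $|\mathcal{U}|,|\mathcal{V}|\le2^{(1+\delta)n}$.

Call a value of $u$ or of $v$ {\em popular} if it occurs in at least $2^{(1-3\delta)n}$ members of $\mathcal{Q}$. At most $2^{(2-2\delta)n}\le|\mathcal{Q}|/4$ members have an unpopular $u$, and likewise for $v$. So the set $\mathcal{Q}'$ of members with both values popular has size at least $|\mathcal{Q}|/2$. The number of popular $u$ is at least
\begin{align}
|\mathcal{Q}'|/|\mathcal{V}|\ge2^{(1-3\delta)n}. \label{popcount}
\end{align}
Fix $(u_0,v_0)\in\mathcal{Q}'$.

\subsubsection{A nearly invariant subspace}
For $y\in\F_2^{2n}$, let $\hat y\in\F_p^{2n}$ have entries $(-1)^{y(t)}$. Products of vectors are taken entrywise. A subspace of dimension $d$ contains at most $2^d$ vectors $\hat y$, since some $d$ coordinates determine its elements; cf.\ \cite{odlyzko1981}.

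Let $L_{\mathcal{U}}$, $L_{\mathcal{V}}$ and $L$ be the spans of the vectors $\hat u$, $\hat v$ and $\hat u\hat v$, respectively, as $(u,v)$ ranges over $\mathcal{Q}$. Consider the nondegenerate diagonal bilinear form with coefficient $1$ on the first $n$ coordinates and $-1$ on the last $n$. If $y\oplus y'=(z,z')$, its value at $(\hat y,\hat y')$ is $2(|z'|-|z|)$. By \eqref{cong}, each of the three spaces is orthogonal to itself. As in the Eventown argument \cite{berlekamp1969}, each therefore has dimension at most $n$.

We use the subspace metric
\begin{align*}
D(L',L'')=\dim L'+\dim L''-2\dim(L'\cap L''),
\end{align*}
which is invariant under multiplication by any $\hat y$. Define $N(y)=D(\hat yL,L)$. Then
\begin{align}
N(y\oplus y')\le N(y)+N(y'),\qquad N(y)\le2|y|. \label{norm}
\end{align}
The first bound is the triangle inequality. The second holds because the vectors of $L$ that vanish on the support of $y$ also lie in $\hat yL$.

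If $(u,v)\in\mathcal{Q}$, then $\hat v\in\hat uL\cap L_{\mathcal{V}}$. For popular $u$ this intersection thus has dimension at least $(1-3\delta)n$, so $D(\hat uL,L_{\mathcal{V}})\le6\delta n$. Similarly $D(\hat vL,L_{\mathcal{U}})\le6\delta n$ for popular $v$. Hence, for all popular $u$ and $v$,
\begin{align}
N(u\oplus u_0)\le12\delta n,\qquad N(v\oplus v_0)\le12\delta n. \label{popn}
\end{align}

We claim that every $y=(z,z')\in\F_2^{2n}$ satisfies
\begin{align}
\big||z|-|z'|\big|\le N(z,z')+8\delta n. \label{weights}
\end{align}
The values $v$ paired with $u_0$ have at least $2^{(1-4\delta)n}$ distinct first halves, and at least that many distinct second halves. So the projection of $L$ on either half has dimension at least $(1-4\delta)n$. The space $L_y=L\cap\hat yL$ has codimension $N(y)/2$ in $L$. Its two projections therefore have dimension at least $n-c$, where $c=4\delta n+N(y)/2$.

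Multiplication by $\hat y$ is an involution of $L_y$. Since $p$ is odd, $L_y$ is the direct sum of the eigenspaces $L^+$ and $L^-$. Vectors of $L^+$ vanish on the support of $y$, and vectors of $L^-$ vanish off it. The first projection of $L^+$ has dimension at most $n-|z|$, so $\dim L^-\ge|z|-c$. The second projection of $L^-$ has dimension at most $|z'|$, so $\dim L^+\ge n-c-|z'|$. These two dimensions add up to at most $n$, whence $|z|-|z'|\le2c$. Exchanging the halves completes the proof of \eqref{weights}.

\subsubsection{A linear map}
Let $\mathcal{G}\subseteq\F_2^n$ be the set of first halves of the vectors $u\oplus u_0$ with $u$ popular. By \eqref{popcount}, $|\mathcal{G}|\ge2^{(1-4\delta)n}$. Let $Z$ be uniform on $\F_2^n$, and let $\mu$ be its mean Hamming distance from $\mathcal{G}$. The bounded differences inequality \cite{mcdiarmid1989} gives
\begin{align*}
2^{-4\delta n}\le\Pr[Z\in\mathcal{G}]\le\exp(-2\mu^2/n),
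\end{align*}
so $\mu=O(\eta)$. Any $z\in\F_2^n$ is the sum of the two uniform vectors $Z$ and $Z\oplus z$. It is therefore within distance $2\mu$ of $\mathcal{G}\oplus\mathcal{G}$. By \eqref{norm} and \eqref{popn}, for every $z$ we can choose $\psi(z)\in\F_2^n$ with
\begin{align*}
N\big(z,\psi(z)\big)=O(\eta).
\end{align*}
The sum of these pairs at $z_1$, $z_2$ and $z_1\oplus z_2$ has first half zero. Thus \eqref{norm} and \eqref{weights} give
\begin{align*}
|\psi(z_1)\oplus\psi(z_2)\oplus\psi(z_1\oplus z_2)|=O(\eta)\quad\text{for all }z_1,z_2.
\end{align*}

The linearity testing theorem \cite{blr1993,bellare1996} states that a map $\F_2^n\to\F_2$ that violates additivity on a fraction $\alpha$ of all pairs differs from some linear map on at most a fraction $\alpha$ of all points. Apply it to each coordinate of $\psi$ and sum. This yields an $n\times n$ matrix $\Phi$ over $\F_2$ with $\mathbb{E}|\psi(Z)\oplus\Phi Z|=O(\eta)$. By \eqref{norm}, $\mathbb{E}\,N(Z,\Phi Z)=O(\eta)$. Writing $z=Z\oplus(Z\oplus z)$ again and averaging, we obtain
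\begin{align}
N(z,\Phi z)=O(\eta)\quad\text{for every }z. \label{allz}
\end{align}

\subsubsection{The permutation}
By \eqref{weights} and \eqref{allz}, $|\Phi z|=|z|+O(\eta)$ for every $z$. We use this three times.
\begin{itemize}
\item Taking $z$ to be the all-one vector shows that only $O(\eta)$ rows of $\Phi$ are zero.
\item Let $z$ have independent bits, each equal to $1$ with probability $1/4$. A row of weight $j$ produces a $1$ with probability $(1-2^{-j})/2$. This equals $1/4$ for $j=1$ and is at least $3/8$ for $j\ge2$. Comparing means shows that only $O(\eta)$ rows have weight at least $2$.
\item Let $z$ indicate the columns in which no row of weight one has its nonzero entry. Then $|\Phi z|=O(\eta)$, so there are only $O(\eta)$ such columns.
\end{itemize}
Hence there are $n-O(\eta)$ rows of weight one with their nonzero entries in distinct columns. Extend this matching of rows and columns to a permutation $\pi$. Then $|\Phi z\oplus(z\circ\pi)|=O(\eta)$ for every $z$.

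Let $u$ be popular and write $u\oplus u_0=(z,z')$. By \eqref{norm}, \eqref{popn} and \eqref{allz}, $N(0,z'\oplus\Phi z)=O(\eta)$. By \eqref{weights}, it follows that $|z'\oplus(z\circ\pi)|=O(\eta)$. The same argument applies to popular $v$. So on $\mathcal{Q}'$ each of $a'\oplus(a\circ\pi)$ and $b'\oplus(b\circ\pi)$ stays in a fixed Hamming ball of radius $O(\eta)$.

A ball of radius $\theta n$ has at most $2^{2\sqrt{\theta}n}$ points. The two vectors therefore take at most $2^{O(\delta^{1/4})n}$ joint values on $\mathcal{Q}'$. The most frequent value defines the required subset.

\section{Proof of Theorem \ref{thm:rate} (rate of a congruence system)}\label{app:rate}

\subsubsection{Construction}
Take $(\Sigma,\mathcal{W},\mathscr{D})$ and $\beta$ from Theorem~\ref{thm:al}. We may assume that $\Sigma$ and $\mathcal{W}$ are nonempty. Write $1$ for the identity of $\Gamma$. Let $\mathcal{B}$ be the set of elements of length at most $r$, where $r\ge1$ is chosen so that $\mathcal{W}\subseteq\mathcal{B}$. A {\em link} is a pair $(w,\sigma)\in\mathcal{B}\times\Sigma$ with $w\sigma\in\mathcal{B}$. Let $\Lambda$ be the number of links.

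We use $T=|\mathcal{B}|+|\Sigma|+1$ binary coordinates, named $a_w$ for $w\in\mathcal{B}$ and $b_\sigma$ for $\sigma\in\Sigma\cup\{1\}$. A {\em type} is a tuple $c=(c_w,c'_w)_{w\in\mathcal{W}}$ with entries in $\{1,2,3\}$ such that
\begin{align*}
\mathcal{W}(c):=\{w\in\mathcal{W}:c_w=c'_w\}\in\mathscr{D}.
\end{align*}
Let $E_c\subseteq\F_2^T$ be the subspace on which $a_w=a_1$ for all $w\in\mathcal{W}(c)$. Let $E$ be the external direct sum of the spaces $E_c$, and let $\mathcal{L}$ be the union of $\{0\}$ and the summands.

For a bit $x$, let $\langle x\rangle$ be the corresponding element $0$ or $1$ of $\F_p$. On $E_c$, the map $g$ has the three components
\begin{align}
\begin{split}
&\langle a_w\rangle-\langle a_{w\sigma}\rangle,\qquad\langle b_1\rangle-\langle b_\sigma\rangle,\\
&\langle a_w\oplus b_1\rangle-\langle a_{w\sigma}\oplus b_\sigma\rangle
\end{split}\label{link}
\end{align}
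for each link $(w,\sigma)$. For each $w\in\mathcal{W}$ and $i\in\{1,2,3\}$, it also has the component
\begin{align}
\mathbf{1}\{c_w=i\}\langle a_1\rangle-\mathbf{1}\{c'_w=i\}\langle a_w\rangle. \label{colour}
\end{align}
All components vanish at $0$, so $g$ is well defined on $\mathcal{L}$. Set $g=0$ outside $\mathcal{L}$.

Finally, with $\kappa$ from Lemma~\ref{lem:rigid}, put
\begin{align*}
\epsilon_\Lambda=\zeta:=\frac{\beta}{16(r+1)|\mathcal{W}|},\qquad
\epsilon_{i-1}=\frac12\Big(\frac{\epsilon_i}{\kappa}\Big)^4
\end{align*}
for $i=\Lambda,\dots,1$, and let $\epsilon=\epsilon_0$. Choose a prime $p>4T^2/\epsilon^2$. Then $T\,H(1/p)\le\epsilon$. All of these objects are computable from $M$.

\subsubsection{Achievability}
Suppose that $M$ halts, and take an action on $[n]$ in which every point passes. The cycles of a permutation can be properly coloured with three colours. So for each $w\in\mathcal{W}$ there is $\chi_w:[n]\to\{1,2,3\}$ with $\chi_w(wt)\ne\chi_w(t)$ whenever $wt\ne t$. Put
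\begin{align*}
c(t)=\big(\chi_w(t),\chi_w(wt)\big)_{w\in\mathcal{W}}.
\end{align*}
The two entries indexed by $w$ agree exactly when $wt=t$. Since $t$ passes, $c(t)$ is a type.

For $a,b\in\F_2^n$, form the word whose $t$-th letter is the element of $E_{c(t)}$ with coordinates $a_w=a(wt)$ and $b_\sigma=b(\sigma t)$. These words form a linear space of size $4^n$. Each is balanced: the sums over $t$ of \eqref{link} vanish by the substitution $t\mapsto\sigma t$, and those of \eqref{colour} vanish by $t\mapsto wt$. Hence $\gamma(\mathscr{K})\ge2$.

\subsubsection{Converse}
Suppose that $\gamma(\mathscr{K})>2-\epsilon$. We construct an action on some $[n]$ with fewer than $\beta n$ failing points, which shows that $M$ halts.

Take a $\mathscr{K}$-family $\mathcal{A}\subseteq E^n$ with $|\mathcal{A}|\ge2^{(2-\epsilon)n}$. After taking a Cartesian power and a translate, we may assume that $n\ge2/\epsilon$ and $0\in\mathcal{A}$. All letters then lie in $\mathcal{L}$. Nonzero letters from different summands have their difference outside $\mathcal{L}$. So each position $t$ has a type $c(t)$ such that all $t$-th letters lie in $E_{c(t)}$. A word of $\mathcal{A}$ is now determined by its $T$ {\em tracks} $a_w,b_\sigma\in\F_2^n$.

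Suppose that two words agree on $b_1$ and on one track $a_w$. The links connect $\mathcal{B}$, so by \eqref{link} their distance on every track is divisible by $p$. Lemma~\ref{lem:del}, applied to each track, gives:
\begin{itemize}
\item[(A)] For each $w\in\mathcal{B}$, at most $2^{\epsilon n}$ words of $\mathcal{A}$ have any given value of $(a_w,b_1)$.
\end{itemize}

We now pass through the links in turn, starting from $\mathcal{A}_0=\mathcal{A}$. Suppose that $|\mathcal{A}_{i-1}|\ge2^{(2-\epsilon_{i-1})n}$, and let $(w,\sigma)$ be the $i$-th link. By (A), the quadruple $(a_w,b_1,a_{w\sigma},b_\sigma)$ takes at least $2^{(2-2\epsilon_{i-1})n}$ values on $\mathcal{A}_{i-1}$. By \eqref{link}, Lemma~\ref{lem:rigid} applies with $\delta=2\epsilon_{i-1}$. It gives a permutation $\pi_{w,\sigma}$ and a subset $\mathcal{A}_i\subseteq\mathcal{A}_{i-1}$ of size at least $2^{(2-\epsilon_i)n}$ on which
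\begin{align}
a_{w\sigma}\oplus(a_w\circ\pi_{w,\sigma})\quad\text{and}\quad b_\sigma\oplus(b_1\circ\pi_{w,\sigma}) \label{const}
\end{align}
are constant.

From now on we work in $\mathcal{A}_\Lambda$, and ``constant'' means constant on this set. It has at least $2^{(2-\zeta)n}$ words. By (A) and $\epsilon\le\zeta$, each of $a_1$ and $b_1$ takes at least $2^{(1-2\zeta)n}$ values on it. This implies:
\begin{itemize}
\item[(B)] Let $z$ be $a_1$ or $b_1$, and let $\pi,\pi'$ be permutations. There are at most $4\zeta n$ points $t$ such that $\pi t\ne\pi't$ and $z(\pi t)\oplus z(\pi't)$ is constant.
\end{itemize}
Indeed, the pairs $\{\pi t,\pi't\}$ for these $t$ form a loopless multigraph of maximum degree at most two. At least half of its edges form a forest, and they give independent affine equations on $z$. There can be at most $2\zeta n$ such equations.

Let each generator $\sigma$ act on $[n]$ as $\pi_{1,\sigma}$. By the second expression in \eqref{const}, $b_1(\pi_{w,\sigma}t)\oplus b_1(\sigma t)$ is constant for every $t$. By (B), $\pi_{w,\sigma}t=\sigma t$ for all but $4\zeta n$ points. Hence $a_{w\sigma}(t)\oplus a_w(\sigma t)$ is constant for all but $4\zeta n$ points. Substituting $\sigma^{-1}t$ for $t$ gives the same statement for inverse generators. By induction on the length of $w\in\mathcal{B}$, there is a set $I_w\subseteq[n]$ with $|I_w|\le4r\zeta n$ such that
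\begin{align}
a_w(t)\oplus a_1(wt)\ \text{ is constant for all }t\notin I_w. \label{track}
\end{align}

Fix $w\in\mathcal{W}$. We count the points at which the type is wrong about whether $w$ fixes the point.

First suppose that $w\in\mathcal{W}(c(t))$ but $wt\ne t$. Then $a_w(t)=a_1(t)$. If $t\notin I_w$, \eqref{track} shows that $a_1(t)\oplus a_1(wt)$ is constant. By (B), there are at most $(4r+4)\zeta n$ points of this kind.

For the opposite error, fix $i\in\{1,2,3\}$ and put
\begin{align*}
J=\{t: wt=t,\ c_w(t)=i,\ c'_w(t)\ne i\}.
\end{align*}
Divide $\mathcal{A}_\Lambda$ into classes according to the values of $a_1$ outside $J$ and of $a_w$ on $I_w$. There are at most $2^{n-|J|+4r\zeta n}$ classes. Consider a point $t$ with $c'_w(t)=i$. Then $t\notin J$, and also $wt\notin J$ because $w$ fixes $J$ pointwise. Hence $a_w(t)$ is the same for all words of a class, by definition if $t\in I_w$ and by \eqref{track} otherwise.

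For two words of one class, the congruence \eqref{colour} therefore says that the distance between their tracks $a_1$ is divisible by $p$. By Lemma~\ref{lem:del}, $a_1$ takes at most $2^{\zeta n}$ values on each class. Thus
\begin{align*}
(1-2\zeta)n\le n-|J|+(4r+1)\zeta n,
\end{align*}
that is, $|J|\le(4r+3)\zeta n$.

Summing over $i$ and $w$, we find that $\{w\in\mathcal{W}:wt=t\}=\mathcal{W}(c(t))$ for all but at most
\begin{align*}
(16r+13)|\mathcal{W}|\zeta n<\beta n
\end{align*}
points. Since $\mathcal{W}(c(t))\in\mathscr{D}$, fewer than $\beta n$ points fail.

\section{Proof of Proposition \ref{prop:machine}}\label{app:machine}
Put $P=E^m\times E^{m^2}$, so that a channel symbol is a pair $(\xi,f)\in P\times F$.

\subsubsection{An automaton for separating words}
The automaton reads letters of $P$. Its states are the vectors of $\F_p^k$, a start state $\circ$, and two absorbing states $\top$ and $\bot$. Let $\omega$ be a state other than $\top$ and $\bot$, and let $\xi$ have data $d=(d^{1},\dots,d^{m})$. Define
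\begin{align*}
\omega'=\begin{cases}
\circ,&\omega=\circ\text{ and }d=0,\\
\bot,&d\notin\mathcal{L}^m,\\
\omega+\sum_{i}g(d^{i}),&\text{otherwise},
\end{cases}
\end{align*}
where $\circ$ is read as $0$ in the sum. If the marker of $\xi$ is zero, the next state $\mathfrak{f}(\omega,\xi)$ is $\omega'$. If the marker is nonzero, the next state is $\top$ when $\omega'$ is the zero vector of $\F_p^k$, and $\bot$ in all other cases, including $\omega'=\circ$.

By construction, a word is separating exactly when some prefix has only zero flags and drives the automaton from $\circ$ to $\top$. Also, $\mathfrak{f}(\omega,\xi)=\circ$ exactly when $\omega=\circ$ and $\xi=0$.

\subsubsection{The flags}
We need a partition of $F=\F_2^{j}$ into sets $F_0$, $F_1$, $F_*$ and two further elements $r_0$, $r_1$, together with a map $\phi:F\to P$, such that:
\begin{itemize}
\item[(i)] $\phi(F_*)=P$;
\item[(ii)] for every $\xi\in P$ and every $f\ne0$, there are $f_0\in F_0$ and $f_1\in F_1$ with $f_0\oplus f_1=f$ and $\phi(f_1)=\xi$.
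\end{itemize}
Fix $r_0\ne r_1$. Assign every other element to one of the three sets, and choose all values of $\phi$, uniformly and independently. For given $\xi$ and $f\neq0$, at least $2^{j-1}-2$ disjoint pairs with difference $f$ avoid $r_0$ and $r_1$. Each satisfies (ii) with probability at least $1/(9|P|)$. So (ii) fails with probability at most
\begin{align*}
|P|\,2^j\Big(1-\frac1{9|P|}\Big)^{2^{j-1}-2},
\end{align*}
which tends to zero as $j\to\infty$. The probability that (i) fails also tends to zero. A suitable choice therefore exists and can be found by exhaustive search.

\subsubsection{The noise machine}
The states are the pairs $(i,\omega)$ with $i\in\{0,1\}$ and $\omega\ne\top$. We identify $(0,\circ)$ with $(1,\circ)$ and call this state $s_1$. For each $f\in F_*\cup F_i\cup\{r_i\}$, an edge leaves $(i,\omega)$. Its label is $(0,f)$ if $i=0$ and $(\phi(f),f)$ if $i=1$. It leads to
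\begin{align*}
\begin{cases}
\big(i,\mathfrak{f}(\omega,\phi(f))\big),&f\in F_*,\\
(i,\bot),&f\in F_i,\\
s_1,&f=r_i.
\end{cases}
\end{align*}
Edges that would lead to $(i,\top)$ are omitted. States that cannot be reached from $s_1$ are deleted.

At any state other than $s_1$, the flag determines the outgoing edge. At $s_1$, two edges have the same label only if $f\in F_*$ and $\phi(f)=0$. Both are then loops, and we merge them. Every state has an edge to $s_1$, and $s_1$ has a loop. Hence this is an aperiodic noise machine.

\subsubsection{Proof of part 1)}
Suppose that $e=((\xi_t,f_t))_{t\le n}$ is not separating. We build two walks from $s_1$, one with $i=0$ and one with $i=1$, whose labels have difference $e$. If $f_t=0$, both walks use one flag $f\in F_*$ with $\phi(f)=\xi_t$. If $f_t\ne0$, they use the two flags that (ii) provides for $(\xi_t,f_t)$.

Before the first nonzero $f_t$, both walks follow the automaton on $\xi_1,\xi_2,\dots$. It does not reach $\top$, because $e$ is not separating. After the first nonzero $f_t$, the walks stay at $(0,\bot)$ and $(1,\bot)$. So no omitted edge is needed.

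\subsubsection{Proof of part 2)}
Suppose that the labels of two walks from a common state have a separating difference $e=((\xi_t,f_t))_{t\le n}$. Let $\tau$ be as in Definition~\ref{def:sep}, and let $t_0\le\tau$ be the first time at which $e_t\ne0$. The walks use equal flags up to time $\tau$, and they coincide before time $t_0$.

At time $t_0$ they leave one state along different edges with the same flag $f$. This state must be $s_1$, with $f\in F_*$ and $\phi(f)=\xi_{t_0}$. The walks move to $(0,\omega)$ and $(1,\omega)$, where $\omega=\mathfrak{f}(\circ,\xi_{t_0})\ne\circ$. A flag available at both of these states lies in $F_*$. By induction, at each time $t$ with $t_0\le t\le\tau$ the common flag lies in $F_*$ and is mapped to $\xi_t$ by $\phi$. Thus both walks follow the automaton on $\xi_{1:\tau}$, which ends at $\top$. This requires an omitted edge, a contradiction.

\section{Proof of the converse in Theorem \ref{thm:channel}}\label{app:conv}
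Let $\mathcal{C}\subseteq\mathcal{X}^n$ be a zero-error code. A {\em node} of depth $t$ is a class of codewords with the same tags at times $1,\dots,t$. The nodes form a tree whose root, at depth $0$, is $\mathcal{C}$. For $x,x'\in\mathcal{C}$ and $j\in[k]$, let $G_{t,j}(x,x')\in\F_p$ be the sum of $g_j$ over the $mt$ data letters of $x_{1:t}\oplus x'_{1:t}$. Since all nonzero differences of codewords are separating, the following hold.
\begin{itemize}
\item[(a)] If $x$ and $x'$ share a node of depth $t-1$, then all data letters of $x_{1:t}\oplus x'_{1:t}$ lie in $\mathcal{L}$.
\item[(b)] If, in addition, they lie in different nodes of depth $t$, then $G_{t,j}(x,x')=0$ for all $j$.
\item[(c)] The data of a codeword up to time $t$ determine its node of depth $t$. Nodes of depth $n$ are singletons.
\end{itemize}

For a node $\nu$ of depth $t$, define
\begin{align*}
\rho(\nu)=\sum_{j=1}^k\operatorname{rank}_{\F_p}\big(G_{t,j}(x,x')\big)_{x,x'\in\nu}.
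\end{align*}
Call $\nu$ {\em clean} if $\rho(\nu)=0$. The root and all nodes of depth $n$ are clean.

Let $\nu$ have depth $t-1$. By (b), the restriction of $G_{t,j}$ to $\nu$ is block diagonal, with one block for each child. Its rank is the sum of the ranks of the blocks. On the other hand, $G_{t,j}-G_{t-1,j}$ is a sum of $m$ matrices, each with at most $|E|$ distinct rows. With $\Delta=mk|E|$, it follows that
\begin{align}
\sum_{\nu'\text{ child of }\nu}\rho(\nu')\le\rho(\nu)+\Delta. \label{share}
\end{align}

Fix a clean node $\nu$. Let $\mathcal{N}_0=\{\nu\}$, and let $\mathcal{N}_{i+1}$ consist of those children of nodes in $\mathcal{N}_i$ that are not clean. Let $\rho_i$ be the sum of $\rho$ over $\mathcal{N}_i$. For $i\ge1$ we have $|\mathcal{N}_i|\le\rho_i$. So \eqref{share} gives $\rho_1\le\Delta$ and, for $i\ge1$,
\begin{align*}
\rho_{i+1}\le\rho_i+\Delta|\mathcal{N}_i|\le(1+\Delta)\rho_i.
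\end{align*}
Therefore
\begin{align}
|\mathcal{N}_i|\le(1+\Delta)^i\quad\text{for all }i\ge0. \label{dirty}
\end{align}

Classify the codewords by the set $\mathcal{T}$ of depths at which their node is clean. This set contains $0$ and $n$, so there are at most $2^n$ classes. Fix one class, and let $t<t'$ be consecutive elements of $\mathcal{T}$. We count the ways of continuing given data up to time $t$ to data up to time $t'$ within this class.

By (c), the node of depth $t$ is determined. By \eqref{dirty}, there are at most $(1+\Delta)^{t'-t-1}$ choices for the node of depth $t'-1$. Fix one, and consider two codewords that are consistent with all these choices. At depth $t'$ they lie either in the same clean node or in different nodes. In both cases every $G_{t',j}$ vanishes on the pair, in the second case by (b). Their data agree up to time $t$. Together with (a), this shows that their data at times $t+1,\dots,t'$ have a balanced difference. These data segments thus form a $\mathscr{K}$-family in $E^{m(t'-t)}$, and there are at most $2^{m\gamma(t'-t)}$ of them.

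By (c), a codeword is determined by its data. Multiplying over the intervals and summing over $\mathcal{T}$ gives
\begin{align*}
|\mathcal{C}|\le2^n(1+\Delta)^n\,2^{m\gamma n},
\end{align*}
which is the upper bound in \eqref{sandwich}.

\section{Proof of Lemma \ref{lem:est}}\label{app:est}

\subsubsection{Converse}
Suppose that the error never exceeds $B>0$. Take zero disturbances, and take a grid of initial plant states in $[-1,1]$ with spacing $4B\lambda^{-n}$ and at least $\lambda^n/(2B)$ points. At time $n+1$, any two of the resulting states are at least $4B$ apart. They cannot share an estimate, so their first $n$ channel inputs cannot produce a common output. These inputs form a zero-error code. Letting $n\to\infty$ gives $C_0\ge\log\lambda$.

\subsubsection{Achievability}
If $C_0>\log\lambda$, there is a zero-error code of some length $n$ with $N>\lambda^n$ words. In the binary case we may take $n$ divisible by $\ell$, by the proof of Lemma~\ref{lem:bin}. Concatenations of this code are zero-error. Hence, at the end of each block, the estimator knows all codewords sent so far.

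Suppose that both ends know an interval of length $l_i$ that contains $X_{in+1}$, starting with $l_0=2$. The encoder cuts it into $N$ equal parts and uses the next block to send the index of a part containing the state. Both ends then know an interval of length
\begin{align*}
l_{i+1}=\frac{\lambda^n}{N}\,l_i+2\sum_{j=0}^{n-1}\lambda^j
\end{align*}
that contains $X_{(i+1)n+1}$. Since $\lambda^n<N$, these lengths are bounded. Within a block, the estimator propagates the midpoint of the latest interval by the undisturbed dynamics, which keeps the error bounded at all times.

\end{document}
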